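\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Birman's problem and the $t$-adic closure of the Burau image}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Birman asked for a description of the image of the Burau representation, and Salter described its closure at $t=1$. We describe its closure at $t=0$ for every $n\ge4$. Up to unit scalars, the closure in the matrices over $\Z((t))$ consists of the image and all singular matrices. Matrices of rank one are limits without rescaling, even within a given coset of a finite index subgroup. It follows that any finite sequence of integers occurs as the first coefficients of the Alexander polynomial, and also of the Jones polynomial, of a knot that is a closed $4$-braid. It also follows that the Burau image acts minimally on the boundary of its Bruhat--Tits building, both over $\mathbb{Q}$ and modulo every prime.
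\end{abstract}

\section{Introduction}

Let $B_n$ be the braid group with standard generators $\sigma_1,\dots,\sigma_{n-1}$. The \emph{reduced Burau representation} $\beta=\beta_n:B_n\to\GL(n-1,\Z[t,t^{-1}])$ acts on column vectors $v=(v_1,\dots,v_{n-1})^T$. The matrix $\beta(\sigma_i)$ changes only the $i$-th coordinate, by
\begin{equation}\label{burau}
v_i\longmapsto t\,v_{i-1}-t\,v_i+v_{i+1},\qquad\text{where }v_0=v_n=0 .
\end{equation}

Problem 14 of Birman's book \cite{Bir} asks which matrices lie in the Burau image. Squier \cite{Sq} found an invariant Hermitian form. Salter \cite{Sal} proved that, for $n\ge5$, the image is $(t-1)$-adically dense in an explicit subgroup of the corresponding unitary group, and asked whether the two groups agree. Lee gave a negative answer for $n=3$ \cite{Lee3}, and for $n=4$ under the assumption that $\beta_4$ is faithful \cite{Lee4}. A proof of faithfulness has since been given in the preprint of Bharathram, Birman and Brendle \cite{BBB}. We do not use it.

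Much of the work on $\beta_4$ takes place at $t=0$ or $t=\infty$ instead of $t=1$. This includes the analyses of degrees and extreme coefficients in \cite{CI,Dat,GWY} and the actions on buildings in \cite{AFN,CL,WZ,Lee4}. For $n=3$, the lowest coefficients of a Burau matrix are severely restricted. They are governed by the $q$-deformed real numbers of Morier-Genoud and Ovsienko \cite{MO,MOV}, and Jouteur \cite{Jou} has begun to study the analogue for $n=4$.

In this paper, we determine which lowest coefficients can occur when $n\ge4$. Put $\OO=\Z[[t]]$ and $R=\Z((t))=\OO[t^{-1}]$, with the $t$-adic topology. The units of $R$ are the series whose lowest coefficient is $\pm1$.

\begin{theorem}\label{main}
Let $n\ge4$. The closure of $R^\times\cdot\beta(B_n)$ in $M_{n-1}(R)$ is
\[
R^\times\cdot\beta(B_n)\ \cup\ \{A\in M_{n-1}(R):\det A=0\}.
\]
In particular, for every singular $A\in M_{n-1}(\OO)$ and every $N$, there are a braid $b$ and a unit $u\in R^\times$ such that $u\,\beta(b)\equiv A\pmod{t^N}$.
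\end{theorem}

Thus, up to a scalar, the only condition at $t=0$ on a divergent sequence of Burau matrices is the obvious one: a limit must be singular. In rank one we also control the scalar, and we can impose any finite congruence condition at the same time.

\begin{theorem}\label{rankone}
Let $n\ge4$, and let $\mathcal{X}$ be a coset of a finite index subgroup of $B_n$. Then every matrix of rank at most one in $M_{n-1}(R)$ lies in the closure of $\beta(\mathcal{X})$.
\end{theorem}

Salter \cite{Sal} suggested that knowledge of the image should say something about the possible values of knot polynomials. For closed $3$-braids, the leading coefficient of the Alexander polynomial has absolute value at most $2$ \cite{St}. With one more strand, every restriction of this kind disappears.

\begin{theorem}\label{knots}
Let $a_0,\dots,a_N$ be integers with $a_0\ne0$. There is a knot of braid index at most $4$ whose Alexander polynomial has the form
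\[
\pm t^k\,(a_0+a_1t+\dots+a_Nt^N+\text{higher terms}).
\]
There is also a knot of braid index at most $4$ whose Jones polynomial has this form.
\end{theorem}

Finally, we consider the building. Let $\Lambda\subset\beta(B_4)$ be the image of the kernel of the homomorphism $B_4\to B_3$ given by $\sigma_1,\sigma_3\mapsto\sigma_1$ and $\sigma_2\mapsto\sigma_2$. This kernel is free of rank two, and $\beta_4$ is faithful if and only if it is faithful on it \cite{Bir}. Witzel and Zaremsky \cite{WZ} used the building to show that suitable powers of two generators of $\Lambda$ generate a free group. The next theorem shows that no subgroup of finite index in $\Lambda$ has the small limit set of a Schottky group.

\begin{theorem}\label{building}
Let $n\ge4$, let $\mathbb{F}$ be $\mathbb{Q}$ or $\mathbb{F}_p$, and put $K=\mathbb{F}((t))$.
\begin{enumerate}
\item Every orbit of $B_n$ in the variety of full flags of $K^{n-1}$ is dense.
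\item Every nonempty $B_n$-invariant convex subcomplex of the Bruhat--Tits building of $\mathrm{PGL}(n-1,K)$ contains every vertex.
\item For $n=4$, statement (1) holds for every finite index subgroup of $\Lambda$.
\end{enumerate}
\end{theorem}

These results describe the closure of the image. They do not decide whether a given unitary matrix lies in the image, and they do not decide whether $\beta_4$ is faithful modulo a prime $p\ge7$. We also do not know whether the scalars in Theorem \ref{main} are needed in ranks greater than one.

The proof uses the fact that powers of a Dehn twist converge to a projection onto a hyperplane. Compressing Burau matrices to this hyperplane produces a closed monoid of smaller matrices, which is no longer discrete. We show that it contains the entire linear group over $R$, one power of $t$ at a time. An induction of this kind was used by Salter at $t=1$, and related criteria for a full limit set in $\mathrm{SL}(3,\mathbb{R})$ were given by Dey and Hurtado \cite{DH}. The difficulty here is that $\OO$ is not compact. Inverses do not come for free in a closed monoid, and they have to be constructed at each step.

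The paper is organized as follows. Section 2 introduces the compressions and computes them modulo $t$. Section 3 carries out the induction. Theorems \ref{main} and \ref{rankone} are proved in Section 4, and Theorems \ref{knots} and \ref{building} in Section 5.

\section{Compressions to a Hyperplane}

Throughout, $n\ge4$, and we put
\[
m=n-1,\qquad d=n-2\ge2,\qquad [k]=1+t+\dots+t^{k-1}.
\]
For $k\ge1$, the polynomial $[k]$ is a unit of $\OO$. We write $e_i$ for the standard columns, $e_i^*$ for the standard rows, and $E_{ij}=e_ie_j^*$. A row or column is \emph{unimodular} if its entries generate the unit ideal.

The ring $R$ is Euclidean for the absolute value of the lowest coefficient. Indeed, to divide by $g\neq0$, subtract monomial multiples of $g$ to raise the valuation. Either the remainders tend to $0$, or we reach a remainder whose lowest coefficient is not divisible by that of $g$, and one more subtraction finishes the division. Hence matrices over $R$ have Smith normal forms, and $\GL(d,R)$ is generated by elementary and diagonal matrices. Note also that $R^\times$ is open in $R$, and that a nonzero limit of units is a unit.

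\begin{definition}
Put $G=R^\times\cdot\beta(B_n)$. Let $\BB$ and $\BB^*$ be the closures of $\beta(B_n)$ and of $G$ in $M_m(R)$. Both are monoids under multiplication.
\end{definition}

One inclusion in Theorem \ref{main} is the familiar discreteness of the image. Let $J$ be the tridiagonal matrix with $J_{ii}=1+t$, $J_{i,i-1}=-t$ and $J_{i,i+1}=-1$, and let the bar denote the substitution $t\mapsto t^{-1}$. Then $J\in\GL(m,\OO)$ and $\overline{J}^{\,T}=t^{-1}J$. Since $\beta(\sigma_i)=1-e_ie_i^*J$, we obtain Squier's relation
\begin{equation}\label{squier}
\overline{g}^{\,T}=Jg^{-1}J^{-1}\qquad\text{for } g\in\beta(B_n).
\end{equation}

\begin{lemma}\label{discrete}
Every nonsingular matrix in $\BB^*$ lies in $G$.
\end{lemma}

\begin{proof}
Suppose first that $ug\equiv1\pmod t$, where $g\in\beta(B_n)$ and $u$ is a unit of valuation $a$. Then $g\in t^{-a}M_m(\OO)$ and $g^{-1}\in t^{a}M_m(\OO)$. By \eqref{squier}, also $\overline g\in t^aM_m(\OO)$. So $t^ag$ is a constant matrix, and it equals $\pm1$.

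Now let $A_k\in G$ converge to a nonsingular matrix $A$. Then $\det A$ is a unit, so $A_kA_l^{-1}\equiv1\pmod t$ for all large $k,l$. By the first paragraph, $A_k\in R^\times A_l$. Letting $k\to\infty$ gives $A\in R^\times A_l$.
\end{proof}

By \eqref{burau}, the matrix $\beta(\sigma_1\cdots\sigma_m)$ is $t$ times the integer matrix that cyclically permutes the $n$ vectors
\begin{equation}\label{cyclic}
e_1,\ e_2,\ \dots,\ e_m,\ -(e_1+\dots+e_m).
\end{equation}
Let $\theta_k=(\sigma_1\cdots\sigma_{k-1})^k$ be the full twist on the first $k$ strands. It follows that $\beta(\theta_n)=t^n$.

Put $V=\ker e_m^*=R^d$ and
\[
w=([1],[2],\dots,[m])^T,\qquad P=\frac{w\,e_m^*}{[m]} .
\]
Then $R^m=V\oplus Rw$, and $P$ is the projection onto $Rw$. Let $\iota:V\to R^m$ be the inclusion, and let $q:R^m\to V$ be the projection along $w$. Thus $q\iota=1$ and $\iota q=1-P$.

The generators $\sigma_1,\dots,\sigma_d$ fix $w$ and act on $V$ by $\beta_{n-1}$. Therefore
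\begin{equation}\label{twist}
\beta(\theta_{n-1})=t^{n-1}\iota q+P,\qquad \beta(\theta_n^{\,n-1}\theta_{n-1}^{-n})=\iota q+t^{n(n-1)}P .
\end{equation}
Taking powers, we find that $P$ and $\iota q$ lie in $\BB$.

\begin{definition}
The \emph{compression} of $g\in\BB$ is the matrix $qg\iota\in M_d(R)$. The \emph{scalar monoid} is
\[
\DD=\{c\in R^\times: cP\in\BB\}.
\]
The \emph{compression monoid} $\CC$ is the closure in $M_d(R)$ of the set of matrices $cX$ such that $c\in\DD$ and $\iota Xq\in\BB$.
\end{definition}

The monoid $\DD$ is closed in $R^\times$. The monoid $\CC$ contains all compressions, the scalars in $\DD$, and the group $\beta_{n-1}(B_{n-1})$. Moreover, $\iota\,\CC q\subset\BB^*$.

Let $w'$ and $Q$ be the analogues of $w$ and $P$ for $n-1$ strands:
\[
w'=([1],\dots,[d])^T,\qquad Q=\frac{w'e_d^*}{[d]}\in M_d(\OO).
\]
The reduction of $Q$ modulo $t$ is the rank one idempotent $Q_0=(e_1+\dots+e_d)e_d^*$.

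Write $\sigma=\beta(\sigma_m)$. From \eqref{burau} we have $\sigma w=w-[n]e_m$, and $qe_m=-w'/[m]$. Hence
\begin{equation}\label{sigma}
e_m^*\sigma\iota=t\,e_d^*,\qquad q\sigma w=\frac{[n]}{[m]}\,w',\qquad P\sigma P=-\frac{t^m}{[m]}\,P .
\end{equation}
For $v\in V$ and $k\in\Z$, we have $\sigma^kv=v+t\,\frac{1-(-t)^k}{1+t}\,v_de_m$. So the compression of $\sigma^k$ is
\begin{equation}\label{hk}
h_k=1+(\lambda_k-1)Q,\qquad \lambda_k=1-\frac{t\,[d]}{[m]}\cdot\frac{1-(-t)^k}{1+t}.
\end{equation}

The next lemma turns elements of $\CC$ into scalars.

\begin{lemma}\label{scalars}
Every monomial $\pm t^k$ is the lowest term of an element of $\DD$. Moreover, there is $\kappa\in1+t\OO$ such that $\kappa\tr(QX)\in\DD$ whenever $X\in\CC$ and $\tr(QX)$ is a unit.
\end{lemma}

\begin{proof}
By \eqref{sigma},
\[
P\sigma\,(\iota Xq)\,\sigma P=\kappa'\tr(QX)\,P,\qquad \text{where }\kappa'=\frac{t\,[n]\,[d]}{[m]^2}.
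\]
So $\kappa'\tr(QX)P\in\BB$ whenever $\iota Xq\in\BB$. This persists when we multiply $X$ by an element of $\DD$ and when we pass to limits, so it holds for all $X\in\CC$.

Taking $X=1$ gives $\kappa'\in\DD$. We also have $t^{-n}\in\DD$, and $-t^m/[m]\in\DD$ by \eqref{sigma}. The lowest terms $t$, $t^{-n}$ and $-t^m$ generate all monomials $\pm t^k$ as a monoid. Finally, take $\kappa=c\kappa'$, where $c\in\DD$ has lowest term $t^{-1}$.
\end{proof}

Let $C=\CC\cap\GL(d,\OO)$. For $j\ge1$, let $C_j$ be its image in $\GL(d,\OO/t^j)$. At this point, we know only that these are monoids.

\begin{lemma}\label{residue}
We have $C_1=\GL(d,\Z)$.
\end{lemma}

\begin{proof}
In this proof, braids in $B_{n-1}$ stand for their matrices on $V$. We first exhibit three kinds of elements of $C_1$.

\emph{A rotation.} Put $e_0=-(e_1+\dots+e_d)$. Multiply $\sigma_1\cdots\sigma_d$ by an element of $\DD$ with lowest term $t^{-1}$. By \eqref{cyclic} for $n-1$ strands, $C_1$ contains the matrix $\rho$ that cyclically permutes $e_0,e_1,\dots,e_d$. It has finite order, so $C_1$ is stable under conjugation by $\rho$.

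We write vectors of $\Z^d$ as $\sum_{i=0}^dx_ie_i$. The coordinates $x_i$ are defined up to adding a common constant, and the indices are read modulo $d+1$. The usual coordinates are those with $x_0=0$.

\emph{Reflections.} By \eqref{hk}, the lowest term of $\lambda_{-2d-1}$ is $-t^{-2d}$. By \eqref{twist} for $n-1$ strands, $\theta_d=t^d(1-Q)+Q$. So $\CC$ contains
\[
h_{-2d-1}\,\theta_d^{-2}=t^{-2d}(1-Q)+\lambda_{-2d-1}Q .
\]
Multiplying by an element of $\DD$ with lowest term $t^{2d}$, we get $1-2Q_0\in C_1$. This matrix changes only $x_0$, to $2x_d-x_0$. Conjugating by powers of $\rho$, we obtain the involutions
\[
r_i\in C_1,\qquad r_i:\ x_i\mapsto2x_{i-1}-x_i .
\]

\emph{Transvections.} For $2\le j\le d$, put $\gamma_j=\sigma_j\sigma_{j+1}\cdots\sigma_d$. Descending induction on $j$, using \eqref{burau}, gives
\[
\gamma_jw'\equiv e_1+\dots+e_{j-1}\pmod t,\qquad e_d^*\gamma_j^{-1}=e_{j-1}^*-t^{-1}e_j^* .
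\]
Since $h_1=1-\frac{t}{[m]}w'e_d^*$, the matrix $\gamma_jh_1\gamma_j^{-1}$ lies in $C$. It reduces to
\[
U_j=1+(e_1+\dots+e_{j-1})\,e_j^*\in C_1 .
\]

Now let $\mathcal{T}_j$ be the group of upper unitriangular integer matrices that differ from the identity only in the first $j$ columns. We show by induction that $\mathcal{T}_j\subset C_1$. The group $\mathcal{T}_1$ is trivial. Suppose that $\mathcal{T}_{j-1}\subset C_1$. Conjugating $U_j$ by elements of $\mathcal{T}_{j-1}$ gives $1+(e_{j-1}+u)e_j^*$ for every integer combination $u$ of $e_1,\dots,e_{j-2}$. Conjugating $1+E_{j-1,j}$ by $r_{j-1}$ gives $1-E_{j-1,j}$. Together with $\mathcal{T}_{j-1}$, these matrices generate $\mathcal{T}_j$ as a monoid.

In particular, $U_2^{\pm1}\in C_1$. These matrices act by $x_1\mapsto x_1\pm(x_2-x_0)$. Their conjugates by powers of $\rho$ include
\[
1\pm(E_{i,i+1}-E_{i,i-1})\qquad(2\le i\le d),
\]
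where $E_{d,d+1}=0$. Multiplying by elements of $\mathcal{T}_d$, we get $1\pm E_{i,i-1}\in C_1$. So $C_1$ contains $\mathrm{SL}(d,\Z)$. It also contains $r_1$, which has determinant $-1$.
\end{proof}

\section{The Entire Linear Group}

\begin{theorem}\label{GL}
We have $\DD=R^\times$ and $\GL(d,R)\subset\CC$.
\end{theorem}

The main step is to pass from one power of $t$ to the next. We first record a consequence of Lemma \ref{scalars}. Applying it to elements of $C$ that are scalar modulo $t^j$, we find that
\begin{equation}\label{Dj}
C_j=\GL(d,\OO/t^j)\quad\Longrightarrow\quad \DD\cap\OO^\times\to(\OO/t^j)^\times\text{ is onto}.
\end{equation}

\begin{lemma}\label{step}
Let $j\ge1$. If $C_j=\GL(d,\OO/t^j)$, then $C_{j+1}=\GL(d,\OO/t^{j+1})$.
\end{lemma}

\begin{proof}
Consider the additive monoid
\[
\mathcal{N}=\{Y\in M_d(\Z):\ 1+t^jY\in C_{j+1}\}.
\]
It suffices to prove that $\mathcal{N}=M_d(\Z)$.

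For each $g\in\GL(d,\Z)$, choose $g',g''\in C$ that are congruent to $g$ and $g^{-1}$ modulo $t^j$. Write $g'g''\equiv1+t^jZ_g\pmod{t^{j+1}}$. Considering $g'(1+t^jY)g''$, we obtain
\begin{equation}\label{conj}
Z_g\in\mathcal{N},\qquad\text{and}\qquad Z_g+gYg^{-1}\in\mathcal{N}\quad\text{for all }Y\in\mathcal{N}.
\end{equation}

\medskip\noindent\textbf{Claim 1.} The monoid $\mathcal{N}$ contains two elements whose difference is $Q_0$.

\smallskip\noindent\emph{Proof of Claim 1.} By \eqref{hk}, the matrices $h_{j-1}$ and $h_j$ lie in $C$ and are congruent to $1$ modulo $t$. Moreover,
\[
h_j-h_{j-1}\equiv(-t)^jQ_0\pmod{t^{j+1}}.
\]
Choose $h\in C$ with $h_{j-1}h\equiv1\pmod{t^j}$. Then $h\equiv1\pmod t$, and the products $h_{j-1}h$ and $h_jh$ give the two elements.

\medskip\noindent\textbf{Claim 2.} There is an integer $s>0$ such that $\mathcal{N}$ contains all scalar matrices in $s\Z$.

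\smallskip\noindent\emph{Proof of Claim 2.} Since $d\ge2$, the matrix $Q_0$ is not scalar. So by Claim 1, $\mathcal{N}$ contains a nonscalar matrix $Y$.

The integers
\[
y(g)=\tr(Q_0\,gYg^{-1}),\qquad g\in\GL(d,\Z),
\]
take both signs. Indeed, $Q_0$ is conjugate to $E_{11}$ in $\GL(d,\Z)$, and $Y$ is conjugate to a matrix $Y'$ with $Y'_{21}\ne0$. Conjugating $Y'$ by $1+aE_{12}$ adds $aY'_{21}$ to its $(1,1)$-entry.

Fix $g$. By \eqref{conj}, for each $k\ge0$ there is $X_k\in C$ with
\[
X_k\equiv1+t^j(Z_g+k\,gYg^{-1})\pmod{t^{j+1}}.
\]
By \eqref{Dj}, there is $c\in\DD$ with $c\kappa\equiv1\pmod{t^j}$. By Lemma \ref{scalars}, the scalar $c\kappa\tr(QX_k)$ lies in $\DD$, and hence in $C$. It satisfies
\[
c\kappa\tr(QX_k)\equiv1+t^j\big(z+k\,y(g)\big)\pmod{t^{j+1}},
\]
where the integer $z$ does not depend on $k$.

Choosing $g$ with either sign of $y(g)$, and then taking $k$ large, we find a positive and a negative scalar in $\mathcal{N}$. A submonoid of $\Z$ with elements of both signs is a nonzero subgroup. This proves the claim.

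\medskip\noindent\textbf{Claim 3.} The monoid $\mathcal{N}$ is a group.

\smallskip\noindent\emph{Proof of Claim 3.} Let $W$ be the finite group of signed permutation matrices. For every $Y\in M_d(\Z)$, the sum $\sum_{g\in W}gYg^{-1}$ is scalar. Put
\[
Z=\sum_{g\in W,\ g\ne1}Z_g\in\mathcal{N}.
\]
Summing \eqref{conj} over all $g\ne1$ in $W$ shows the following: for every $Y\in\mathcal{N}$, there is an integer scalar $a$ with $Z-Y+a\in\mathcal{N}$.

We apply this to $Y+Z\in\mathcal{N}$ in place of $Y$. It gives an integer $a'$ with $-Y+a'\in\mathcal{N}$. By Claim 2,
\[
-Y=s(-Y+a')+(-sa')+(s-1)Y\in\mathcal{N},
\]
which proves the claim.

\medskip
By Claim 3 and \eqref{conj}, the group $\mathcal{N}$ is invariant under conjugation by $\GL(d,\Z)$. By Claim 1, it contains $Q_0$. It therefore contains the conjugates $E_{ii}$ and $E_{ii}+E_{ik}$ of $Q_0$, for all $i\neq k$. These span $M_d(\Z)$.
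\end{proof}

\begin{proof}[Proof of Theorem \ref{GL}]
By Lemmas \ref{residue} and \ref{step}, $C$ is dense in $\GL(d,\OO)$. It is also closed, so $C=\GL(d,\OO)$. In the same way, \eqref{Dj} gives $\OO^\times\subset\DD$. Then $\DD=R^\times$ by Lemma \ref{scalars}.

The monoid $\CC$ also contains $\beta_{n-1}(\sigma_1)^{\pm1}$. The matrix $\beta_{n-1}(\sigma_1)$ has the form $1-e_1\phi$, where the row $\phi$ has entries in $\OO$ and $\phi e_1=1+t$ is a unit. So it is conjugate in $\GL(d,\OO)$ to $\operatorname{diag}(-t,1,\dots,1)$. Hence $\CC$ contains all invertible diagonal matrices over $R$. Conjugating elementary matrices over $\OO$ by these, we obtain all elementary matrices over $R$. Thus $\GL(d,R)\subset\CC$.
\end{proof}

\section{Singular Matrices}

By Theorem \ref{GL}, we have $\iota Xq\in\BB^*$ for every $X\in\GL(d,R)$. It remains to move the image and the kernel of these matrices.

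\begin{lemma}\label{move}
\mbox{}
\begin{enumerate}
\item Let $\psi$ be a unimodular row in the closure of $e_m^*G$. If $f:V\to R^m$ is an isomorphism onto $\ker\psi$, then $fq\in\BB^*$.
\item Let $v$ be a unimodular column in the closure of $Gw$. If $f:R^m\to V$ is a surjection with kernel $Rv$, then $\iota f\in\BB^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\psi_k=e_m^*g_k$ converge to $\psi$, where $g_k\in G$. Choose a column $v$ with $\psi v=1$. For large $k$, the element $\psi_kv$ is a unit. Put
\[
f_k=\big(1-v(\psi_kv)^{-1}\psi_k\big)f .
\]
Since $\psi_kf\to0$, we have $f_k\to f$. Both $\ker\psi$ and $\ker\psi_k$ are complements of $Rv$. So $f_k$ is an isomorphism from $V$ onto $\ker\psi_k=g_k^{-1}V$. Thus $f_k=g_k^{-1}\iota X_k$ with $X_k\in\GL(d,R)$, and $f_kq\in\BB^*$.

For (2), let $v_k=g_kw$ converge to $v$, and choose a row $\psi$ with $\psi v=1$. For large $k$, put
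\[
f_k=f\big(1-v_k(\psi v_k)^{-1}\psi\big).
\]
Then $f_k\to f$, and $f_k$ is a surjection with kernel $Rv_k$. Thus $f_k=X_kq\,g_k^{-1}$ with $X_k\in\GL(d,R)$, and $\iota f_k\in\BB^*$.
\end{proof}

\begin{lemma}\label{dense}
Every unimodular column lies in the closure of $Gw$. Every unimodular row lies in the closure of $e_m^*G$.
\end{lemma}

\begin{proof}
By \eqref{sigma}, the row $e_m^*\sigma\iota$ and the column $q\sigma w$ are unimodular. As $X$ runs over $\GL(d,R)$, the row $e_m^*\sigma\iota Xq$ runs over all unimodular rows that vanish on $w$. So these rows lie in $e_m^*\BB^*$, and hence in the closure of $e_m^*G$.

Let $v$ be a unimodular column. Since $m\ge3$, some unimodular row $\psi$ vanishes on both $v$ and $w$. Choose an isomorphism $f:V\to\ker\psi$ that sends $q\sigma w$ to $v$. By Lemma \ref{move}(1), we have $v=(fq)\sigma w\in\BB^*w$. This proves the first statement.

Now let $\psi$ be any unimodular row, and choose a unimodular column $v\in\ker\psi$. There is a surjection $f:R^m\to V$ with kernel $Rv$ such that $(e_m^*\sigma\iota)f=\psi$. By the first statement and Lemma \ref{move}(2), we have $\psi=e_m^*\sigma(\iota f)\in e_m^*\BB^*$.
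\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{discrete}, it remains to show that every singular matrix lies in $\BB^*$. By Lemmas \ref{move} and \ref{dense},
\[
fq\in\BB^*\ \text{ for every split injection } f:V\to R^m,
\]
\[
\iota f'\in\BB^*\ \text{ for every surjection } f':R^m\to V .
\]

Given $c\in R$, consider the surjection $f'(x)=(x_1,\dots,x_{d-1},\,cx_d+x_m)^T$. The monoid $\BB^*$ contains
\[
(\iota f')(\iota q)=\iota\operatorname{diag}(1,\dots,1,c)\,q .
\]
By the Smith normal form, these diagonal matrices and $\GL(d,R)$ generate the monoid $M_d(R)$. So $\iota Xq\in\BB^*$ for every $X\in M_d(R)$.

Again by the Smith normal form, every singular $A\in M_m(R)$ factors as $fXf'$, where $f$ is a split injection, $f'$ is a surjection and $X\in M_d(R)$. Hence $A=(fq)(\iota Xq)(\iota f')\in\BB^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankone}]
A matrix of rank at most one has the form $A=v\psi$, for a column $v$ and a row $\psi$. Then
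\[
A=A_1PA_2,\qquad\text{where } A_1=\frac{v\,e_m^*}{[m]},\quad A_2=w\psi .
\]
By Theorem \ref{main}, there are units $u_k,u_k'$ and matrices $g_k,g_k'\in\beta(B_n)$ such that $u_kg_k\to A_1$ and $u_k'g_k'\to A_2$. Since $\DD=R^\times$, the matrices $g_k(u_ku_k'P)g_k'$ lie in $\BB$. They converge to $A$. Thus $\BB$ contains every matrix of rank at most one.

To treat cosets, let $\varphi$ be a homomorphism from $B_n$ onto a finite group $F$. Let $\widehat\BB$ be the closure of $\{(\beta(b),\varphi(b)):b\in B_n\}$ in $M_m(R)\times F$. Since $F$ is finite, this monoid projects onto $\BB$. The set
\[
H=\{x\in F:(P,x)\in\widehat\BB\}
\]
is nonempty and closed under products, so it is a subgroup. It contains $\varphi(\sigma_i)$ for $i\le d$, because $\beta(\sigma_i)P=P$.

By \eqref{sigma}, we have $P\sigma P=\mu P$ with $\mu\in R^\times$. Choose $y\in F$ with $(\mu^{-1}P,y)\in\widehat\BB$, and put $s=\varphi(\sigma_m)$. For every $x\in H$, the monoid $\widehat\BB$ contains
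\[
(P,1)\,(\sigma,s)\,(P,x)\,(\mu^{-1}P,y)=(P,sxy).
\]
So $sHy\subset H$, and therefore $sHs^{-1}\subset H$. The braid relation $\sigma_m\sigma_d\sigma_m^{-1}=\sigma_d^{-1}\sigma_m\sigma_d$ now gives $s\in H$. Hence $H=F$.

Finally, $A_1$ and $A_2$ lie in $\BB$, since they have rank at most one. The factorization $A=A_1PA_2$ then shows that $(A,x)\in\widehat\BB$ for every $x\in F$. Every coset of a finite index subgroup contains a fiber of some such $\varphi$, which completes the proof.
\end{proof}

\begin{remark}
By \eqref{squier}, the set $\{\overline g:g\in\beta(B_n)\}$ is obtained from $\beta(B_n)$ by conjugating by $J$ and transposing. These operations preserve rank. So Theorems \ref{main} and \ref{rankone} also hold over $\Z((t^{-1}))$, that is, for the highest coefficients.
\end{remark}

\section{Knots and Buildings}

We recall two formulas for the closure of a braid $b\in B_4$. Let $b'\in B_3$ be the image of $b$ under the homomorphism in Section 1. Up to factors $\pm t^{k/2}$, the Alexander and Jones polynomials of the closure are
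\begin{equation}\label{polys}
\Delta_b=\frac{\det(1-\beta_4(b))}{[4]},\qquad
V_b=\frac{[5]+t\,[3]\tr\beta_4(b)+t^2\tr\beta_3(b')}{[2]} .
\end{equation}
See \cite[Chapter 3]{KT} for the first formula and \cite{Jon} for the second.

\begin{proof}[Proof of Theorem \ref{knots}]
Let $\mathcal{X}\subset B_4$ be the set of braids whose permutation is a fixed $4$-cycle. This is a coset of the pure braid group, and the closures of its elements are knots.

For $b\in\mathcal{X}$, put $c(b)=\tr(\beta_4(b)P)$. Theorem \ref{rankone}, applied to the matrices $cP$ with $c\in R$, shows that the values $c(b)$ are dense in $R$.

The braids $b\theta_3^k$ also lie in $\mathcal{X}$. As $k\to\infty$, we have $\beta_4(\theta_3^k)\to P$ and $\beta_3(\theta_3^k)=t^{3k}\to0$. Since $\beta_4(b)P$ has rank at most one, \eqref{polys} gives
\[
\Delta_{b\theta_3^k}\longrightarrow\frac{1-c(b)}{[4]},\qquad
V_{b\theta_3^k}\longrightarrow\frac{[5]+t\,[3]\,c(b)}{[2]} .
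\]
The polynomials $[2]$, $[4]$ and $t[3]$ are units of $R$. Hence each of the sets $\{\Delta_b:b\in\mathcal{X}\}$ and $\{V_b:b\in\mathcal{X}\}$ is dense in $R$. In particular, each contains an element congruent to $a_0+\dots+a_Nt^N$ modulo $t^{N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{building}]
We first show that every singular matrix $A\in M_m(K)$ is a limit of matrices $c_kg_k$, with $c_k\in K^\times$ and $g_k\in\beta(B_n)$.

Write $A$ as the product of an $m\times d$ matrix and a $d\times m$ matrix. If $\mathbb{F}=\mathbb{F}_p$, lift both factors to $R$, apply Theorem \ref{main} to their product, and reduce modulo $p$. If $\mathbb{F}=\mathbb{Q}$, approximate both factors by matrices of Laurent polynomials, clear denominators, and apply Theorem \ref{main}.

Note that if $A$ is injective on a subspace $E$, then $g_kE\to AE$.

(1) Let $F_1\subset\dots\subset F_{m-1}$ and $F'_1\subset\dots\subset F'_{m-1}$ be full flags. Choose a singular matrix $A$ with $AF_i=F_i'$ for all $i\le m-1$. Then $g_kF\to F'$.

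(2) The vertices of the building are the homothety classes of $\mathbb{F}[[t]]$-lattices in $K^m$. A convex subcomplex that contains $[L]$ and $[L']$ also contains $[L+cL']$ for every $c\in K^\times$. Indeed, in an apartment through $[L]$ and $[L']$, this vertex lies in every half-apartment containing both of them (see \cite{AB} for convex hulls).

Let $[L]$ be a vertex of an invariant convex subcomplex, and let $L_1\subset L$ be a sublattice of colength one. Choose a singular endomorphism $A$ of $L$ with $AL+tL=L_1$. For large $k$, we have $c_kg_kL+tL=L_1$. So $[L_1]$ lies in the subcomplex. Every vertex can be reached from $[L]$ by such steps.

(3) The normal subgroup $\Lambda$ contains $S=\beta_4(\sigma_1\sigma_3^{-1})$. The eigenvalues of $S$ are $-t^{-1}$, $1$ and $-t$. Let $v_+,v_0,v_-$ be corresponding eigenvectors, and let $F^{\pm}$ be the flag $Kv_\pm\subset Kv_\pm+Kv_0$. Then $S^lF\to F^+$ as $l\to\infty$, for every flag $F$ opposite to $F^-$.

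Let $F$ be any flag, and let $\mathcal{U}$ be a nonempty open set of flags. Choose $F'\in\mathcal{U}$ opposite to $F$. Define a singular matrix $A$ by requiring that $Av_+=Av_-$ span the line of $F'$, and that $Av_+$ and $Av_0$ span its plane. Then $g_kF^+\to F'$ and $g_kF^-\to F'$.

Fix $k$ so large that $g_kF^+\in\mathcal{U}$ and $g_kF^-$ is opposite to $F$. Then $(g_kSg_k^{-1})^lF\in\mathcal{U}$ for all large $l$. Every finite index subgroup of $\Lambda$ contains $(g_kSg_k^{-1})^l$ for infinitely many $l>0$.
\end{proof}

\begin{remark}
The representation $\beta_4$ is known to be unfaithful modulo $2$, $3$ and $5$ (see \cite{CL,GWY}). Suppose that it is faithful modulo some prime $p$. Then $\Lambda$ modulo $p$ is a free subgroup of rank two in $\mathrm{SL}(3,\mathbb{F}_p((t)))$. It is discrete by the argument of Lemma \ref{discrete}. It is not a lattice, because lattices in this group have property (T). Yet its limit set is the whole flag variety, by Theorem \ref{building}. Faithfulness modulo a single prime would therefore give a negative answer to the analogue over $\mathbb{F}_p((t))$ of the question of Dey and Hurtado \cite{DH}, who ask whether a finitely generated discrete subgroup of a simple group of higher rank with full limit set must be a lattice.
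\end{remark}

\end{document}
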